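\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}^{m,l}_{\gamma}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\Large\bf Large data well-posedness and the optimal Sobolev index for the fourth-order Schr\"odinger equation with third order derivative nonlinearities
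\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the equation
\[
i\pa_tu+\pa_x^4u=G\left(\{\pa_x^ru\}_{r\le\gamma},\{\pa_x^r\bar u\}_{r\le\gamma}\right),\qquad x\in\R,
\]
where $\gamma\in\{1,2,3\}$ and $G$ is a polynomial whose monomials have degrees between $m\ge3$ and $l$. For $\gamma=3$, Hirayama, Ikeda and Tanaka proved local well-posedness for small data in $H^4(\R)$. We remove the smallness assumption and determine the optimal Sobolev index $s_*$ for every $(\gamma,m,l)$. For $s\ge s_*$ the problem is locally well-posed in $H^s(\R)$ for all $G$ and for data of any size. For every $s<s_*$ smooth solutions exhibit norm inflation, unless the coefficients of $G$ lie in an explicit proper real algebraic set. When $\gamma=3$, the index is $4$ for $m=3$ and $\max\{\frac{13}4,\frac72-\frac1{l-1}\}$ for $m\ge4$.
\end{abstract}

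{\footnotesize\noindent{\it Mathematics Subject Classification}: 35Q55; 35A01; 35B30\\
{\it Key words and phrases}: Fourth-order dispersion, Derivative nonlinearity, Large data, Scaling critical regularity, Norm inflation}

\tableofcontents

\section{Introduction}
\subsection{Setting of the problem}
Let $\gamma\in\{1,2,3\}$ and $3\le m\le l$. Denote by $\G$ the space of complex polynomials in $z_0,\dots,z_\gamma,\bar z_0,\dots,\bar z_\gamma$ whose monomials have degrees between $m$ and $l$. For $G\in\G$ we consider
\begin{equation}\label{eq}
\begin{cases}
i\pa_tu+\pa_x^4u=G(u,\pa_xu,\dots,\pa_x^\gamma u),&(t,x)\in I\times\R,\\
u|_{t=0}=u_0\in H^s(\R).
\end{cases}
\end{equation}
The conjugate variables are suppressed in the notation, and the right-hand side is often written $G(u)$. Our aim is to find all $s$ for which \eqref{eq} is locally well-posed for every $G\in\G$, with no restriction on the size of the data.

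\subsection{Background and known results}
For $\gamma=3$, Huo and Jia \cite{HJ} obtained local well-posedness for small data in $H^s$, $s>4$. Hirayama, Ikeda and Tanaka \cite[Theorem 1.1]{HIT} reached $s\ge4$ by adapting the method of Pornnopparath \cite{P}. For general $\gamma$ their range is $s\ge(3\gamma-1)/2$, independently of $m$ and $l$. They allow large data if $\gamma\le2$, but not if $\gamma=3$. For one cubic nonlinearity they also show that the flow map is not $C^3$ below this range. For the special nonlinearities $\pa_x^\gamma\mathcal P(u,\bar u)$ of sufficiently high degree, they reach the scaling critical index, extending \cite{HO}; again the data are small if $\gamma=3$. We refer to \cite{HIT} for physical models and the older literature.

Later large data results use special structure or fewer derivatives. Adams \cite{A} treats the integrable derivative NLS hierarchy by a gauge transformation. Onodera \cite{O} treats fourth-order systems with second order derivative nonlinearities. The local theory of Ifrim and Tataru \cite[Theorem 1]{IT} covers phase rotation invariant cubic terms for general dispersion relations. For \eqref{eq} it gives $s\ge(3\gamma-1)/2$ when $\gamma\le2$, and it excludes the borderline case $\gamma=3$.

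For second and third order dispersion, smallness has been removed at higher regularity by exponential gauge transformations; see Hayashi and Ozawa \cite{HaOz}, Harrop-Griffiths \cite{HG}, and Kondo and Okamoto \cite{KO}. The recent low regularity result \cite{CCW} for a class of third order equations with arbitrary coefficients assumes a small $L^2$ norm.

\subsection{Critical Sobolev indices}
Suppose that $G$ is homogeneous of degree $k$ and depends only on $\pa_x^\gamma u$ and its conjugate. Then the scaling of \eqref{eq} preserves the norm of $\dot H^{\gamma+\sigma_c(k)}$, where
\[
\sigma_c(k):=\frac12-\frac{4-\gamma}{k-1}.
\]
We set
\[
\sigma_k:=\begin{cases}\frac{\gamma-1}2,&k=3,\\ \frac14,&k=4,\ \gamma=3,\\ \sigma_c(k),&\text{otherwise},\end{cases}
\qquad \sigma_*:=\max_{m\le k\le l}\sigma_k,\qquad s_*:=\gamma+\sigma_*.
\]
The values of $s_*$ are as follows.
\[
\renewcommand{\arraystretch}{1.4}
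\begin{array}{c|c|c|c}
&\gamma=1&\gamma=2&\gamma=3\\\hline
m=3&\max\{1,\frac32-\frac3{l-1}\}&\frac52&4\\
m\ge4&\frac32-\frac3{l-1}&\frac52-\frac2{l-1}&\max\{\frac{13}4,\frac72-\frac1{l-1}\}
\end{array}
\]

\subsection{Main results}
The space $X^s(I)\subset C(I;H^s(\R))$ and the notion of solution are defined in Section \ref{pre}.

\begin{theorem}[Large data well-posedness for general nonlinearity]\label{wp}
Let $G\in\G$ and $s\ge s_*$. For every $u_0\in H^s(\R)$ there are $T>0$ and a neighborhood of $u_0$ in $H^s(\R)$ such that, for each datum in this neighborhood, \eqref{eq} has a unique solution in $X^s([-T,T])$. The flow map is real analytic, and any higher Sobolev regularity of the datum persists on $[-T,T]$.

If $s>s_*$, or if $m=3$ and $\gamma\ge2$, then $T$ depends on $u_0$ only through $\|u_0\|_{H^s}$.
\end{theorem}

Let $c_{p,q}$ be the coefficient of $(\pa_x^\gamma u)^p(\pa_x^\gamma\bar u)^q$ in $G$. For $k\ge3$ consider the condition
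\[
(\mathrm N_k)\qquad
\begin{cases}\im(i^\gamma c_{h+1,h})\ne0&\text{if }k=2h+1,\\
\im(c_{h,h}\,c_{h+1,h-1})\ne0&\text{if }k=2h.\end{cases}
\]

\begin{theorem}[Norm inflation for generic nonlinearity]\label{ip}
Let $G\in\G$ satisfy $(\mathrm N_l)$, and also $(\mathrm N_3)$ if $m=3$. Let $s<s_*$. For every $K>1$ there are a time $t_0$ and a solution $u$, continuous in $H^\infty(\R)$ between the times $0$ and $t_0$, such that
\[
|t_0|<K^{-1},\qquad \|u(0)\|_{H^s}<K^{-1},\qquad \|u(t_0)\|_{H^s}\ge\|\pa_x^\gamma u(t_0)\|_{H^{s-\gamma}}>K.
\]
\end{theorem}

In particular, the flow of smooth solutions has no extension to $H^s$ which is continuous at the origin. Thus, \emph{for $G$ in an open dense subset of $\G$ of full measure, \eqref{eq} is locally well-posed in $H^s(\R)$ if and only if $s\ge s_*$.}

The same proof applies to the smaller class considered in \cite[Theorems 1.2 and 1.3]{HIT}.

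\begin{theorem}\label{wp2}
Suppose that each monomial of $G\in\G$ contains at most $\gamma$ derivatives in total. Then Theorem \ref{wp} holds with $\max\{\sigma_*,0\}$ in place of $s_*$.
\end{theorem}

\begin{remark}
For $\gamma=3$, Theorem \ref{wp} removes the smallness assumption of \cite[Theorem 1.1]{HIT}. For $m\ge4$ it also lowers the index by more than $\frac12$. Moreover, it lowers the index for $m\ge4$ when $\gamma=2$, or when $\gamma=1$ and $l\le6$. For $\gamma=1$ and $l\ge8$ we have $s_*>1$. In that case the range $s\ge1$ stated in \cite{HIT} reaches below scaling, and Theorem \ref{ip} shows that it must be restricted to $s\ge s_*$.
\end{remark}

\begin{remark}
If $u$ solves the equation with nonlinearity $F(\pa_x^\gamma u)$, then $v=\pa_x^\gamma u$ solves it with nonlinearity $\pa_x^\gamma F(v)$. Hence Theorem \ref{ip} shows that Theorem \ref{wp2} is optimal whenever $\sigma_*\ge0$, and so always when $\gamma=3$.
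\end{remark}

\begin{remark}
Uniqueness is asserted in $X^s$, not in all of $C(I;H^s)$. We do not determine the threshold for the exceptional $G$ excluded from Theorem \ref{ip}.
\end{remark}

\subsection{Strategy, difficulties and ideas of the proofs}
For $\gamma=3$, local smoothing recovers exactly the derivatives that are lost. There is no room for a logarithmic loss or for a positive power of $T$.

We define the solution space by requiring all weighted $L^2$ estimates that free waves satisfy. Linear and bilinear estimates then transfer at once; related approaches to transference appear in \cite{C,B}. The key step is a bilinear estimate without loss for the dual function in the Duhamel formula. It comes from a two-wave version of the decomposition of Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT}, whose one-wave version is used in \cite{P,HIT}. Combined with a fine frequency decomposition as in \cite{IT}, it treats all degrees and all endpoints together.

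For large data we subtract the low frequency part of $u_0$ and invert the linearized operator, as in \cite{BT,HG}. The term $a\pa_x^3w$ is removed by a gauge transformation as in \cite{HaOz}, and $b\pa_x^3\bar w$ by a diagonalization as in \cite{KPV98}. The essential point is that the bound for the inverse depends only on the $L^1$ norms of $a$ and $b$. These are controlled at the critical regularity.

For Theorem \ref{ip} we use weakly nonlinear geometric optics and a small dispersion limit, in the spirit of \cite{CCT,CDS}. The limiting amplitude equations blow up. For odd degree the cause is the self-interaction of one wave, and for even degree $k$ it is a resonance of $k+1$ waves. The index $\frac{13}4$ comes from a narrow wave packet crossing a small low frequency background. Finally, a superposition of distant translates turns growth by a large factor into norm inflation.

\subsection{Organization of the paper}
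Section \ref{pre} introduces the function spaces. Sections \ref{lin} and \ref{mul} contain the linear and multilinear estimates. Theorems \ref{wp} and \ref{wp2} are proved in Section \ref{pwp}, and Theorem \ref{ip} in Section \ref{pip}. Appendix \ref{app} constructs the resonant frequencies.

\section{Preliminaries}\label{pre}
\subsection{Notation}
Put
\[
L:=i\pa_t+\pa_x^4,\qquad S(t):=e^{it\pa_x^4},\qquad \I[F](t):=\int_0^tS(t-t')F(t')\,dt'.
\]
The map $u\mapsto\bar u(-t)$ conjugates the coefficients of $G$, so it suffices to work on $I=[0,T]$. Space-time norms are taken over $I\times\R$. Implicit constants may depend on $l$ and on the Sobolev indices, but not on $T$. The symbol $\tilde u$ stands for $u$ or $\bar u$.

Let $\varrho:=1+\frac1{100l}$. Fix a smooth even $\varphi$ with $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-\varrho,\varrho]$. Let $P_0$ have symbol $\varphi$, and for $j\ge1$ let $P_{\pm j}$ have symbol
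\[
\mathbf 1_{\pm\xi>0}\big(\varphi(\xi/\varrho^j)-\varphi(\xi/\varrho^{j-1})\big).
\]
Set
\[
N_j:=\varrho^{|j|},\qquad P_{\le N}:=\sum_{N_j\le N}P_j,\qquad J_0:=[-\varrho^3,\varrho^3],\qquad J_{\pm j}:=\pm[\varrho^{j-3},\varrho^{j+3}].
\]
Let $\widetilde P_j$ have a symbol $\psi_j$ which is smooth on the scale $N_j$, is supported at distance $\gtrsim N_j$ from $\R\setminus J_j$, and satisfies $\widetilde P_jP_j=P_j$.

We call $j,j'\in\Z$ \emph{transversal} if $|j-j'|\ge10$. In that case, with $M=\max\{N_j,N_{j'}\}$,
\begin{equation}\label{tr}
|\xi-\eta|\sim M,\qquad|\xi^3-\eta^3|\sim M^3\qquad(\xi\in J_j,\ \eta\in J_{j'}).
\end{equation}

\subsection{Estimates for free solutions}
\begin{lemma}\label{free}
Let $u=S(t)f$ and $v=S(t)g$, where $\|f\|_{L^2},\|g\|_{L^2}\le1$, $\supp\hat f\subset J_j$ and $\supp\hat g\subset J_{j'}$. Then
\begin{gather}
\|u\|_{L^\infty_tL^2_x}+N_j^{-\frac12}\|u\|_{L^\infty_{t,x}}+(1+T)^{-\frac12}N_j^{-2}\|u\|_{L^2_xL^\infty_t}\lesssim1,\label{f1}\\
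N_j^{\frac12}\|u\|_{L^4_tL^\infty_x}+N_j^{\frac32}\|u\|_{L^\infty_xL^2_t}\lesssim1\qquad\text{if $j\ne0$ or $T\le1$},\label{f2}\\
\|uv\|_{L^2_{t,x}}\lesssim\max\{N_j,N_{j'}\}^{-\frac32}\qquad\text{if $j,j'$ are transversal}.\label{f3}
\end{gather}
\end{lemma}
\begin{proof}
Estimate \eqref{f1} follows from unitarity, Bernstein's inequality and
\begin{equation}\label{max}
\|u\|_{L^2_xL^\infty_t}^2\le\|u(0)\|_{L^2}^2+2\|u\|_{L^2_{t,x}}\|\pa_tu\|_{L^2_{t,x}}.
\end{equation}
For $j\neq0$, \eqref{f2} follows from the Strichartz and smoothing estimates of \cite{KPV91},
\[
\||\pa_x|^{\frac12}S(t)f\|_{L^4_tL^\infty_x}+\||\pa_x|^{\frac32}S(t)f\|_{L^\infty_xL^2_t}\lesssim\|f\|_{L^2}.
\]
For $j=0$ it follows from \eqref{f1}. By \eqref{tr}, the map $(\xi,\eta)\mapsto(\xi+\eta,\xi^4+\eta^4)$ is injective on $J_j\times J_{j'}$ with Jacobian of size $M^3$. Plancherel's theorem gives \eqref{f3}.
\end{proof}

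\subsection{Function spaces and their properties}
\begin{definition}
For measurable functions $V,u$ on $I\times\R$ put
\begin{align*}
[V]_j&:=\sup\{\|V\,S(t)f\|_{L^2_{t,x}}:\ \|f\|_{L^2}\le1,\ \supp\hat f\subset J_j\},\\
\|u\|_{X_j}&:=\sup\{\|Vu\|_{L^2_{t,x}}:\ [V]_j\le1\}.
\end{align*}
The space $X^s=X^s(I)$ consists of all $u\in C(I;H^s)$ with
\[
\|u\|_{X^s}^2:=\sum_{j\in\Z}N_j^{2s}\|P_ju\|_{X_j}^2<\infty.
\]
\end{definition}

By monotone convergence, bounded compactly supported weights $V$ suffice. The $X_j$ norm is translation invariant in $x$, so convolution with an $L^1$ kernel is bounded on $X_j$. The norm decreases when $I$ shrinks and is subadditive when $I$ is split in two.

\begin{lemma}\label{transfer}
Estimates \eqref{f1}--\eqref{f3} hold whenever $\|u\|_{X_j}\le1$ and $\|v\|_{X_{j'}}\le1$. Moreover,
\begin{equation}\label{en}
\|S(t)f\|_{X^s}\lesssim\|f\|_{H^s},\quad \|\I[F]\|_{X^s}\lesssim\|F\|_{L^1_tH^s},\quad\|\widetilde P_j\I[F]\|_{X_j}\lesssim\|F\|_{L^1_tL^2_x}.
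\end{equation}
\end{lemma}
\begin{proof}
Each norm in \eqref{f1} and \eqref{f2} has exponents at least $2$. It therefore equals $\sup\|Vu\|_{L^2}$, with $V$ ranging over the unit ball of a complementary mixed Lebesgue space. Lemma \ref{free} bounds $[V]_j$ for these $V$.

Next, \eqref{f3} says that $[S(t)g]_j\lesssim M^{-3/2}$. Hence $\|u\,S(t)g\|_{L^2}\lesssim M^{-3/2}$, that is, $[u]_{j'}\lesssim M^{-3/2}$. This gives $\|uv\|_{L^2}\lesssim M^{-3/2}$. Finally, \eqref{en} follows from the definition and Minkowski's inequality.
\end{proof}

In particular, $X^s$ is a Banach space embedded in $C(I;H^s)$, and $P_{\le N}u\to u$ in $X^s$.

\begin{definition}
A function $u\in X^s(I)$ is a \emph{solution} of \eqref{eq} if $u=S(t)u_0-i\I[G(u)]$. Here $\I[G(u)]$ means the limit in $X^s$ of $\I[G(P_{\le N}u)]$ as $N\to\infty$.
\end{definition}

In the ranges of Theorems \ref{wp} and \ref{wp2}, the limit exists by Theorem \ref{multi}. For $s>\gamma+\frac12$ it is the usual Duhamel integral. By \eqref{en}, classical solutions in $C(I;H^\infty)$ belong to every $X^s$.

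\section{Decomposition of the Duhamel term and linear estimates}\label{lin}
\subsection{The retarded bilinear estimate}
\begin{proposition}\label{ret}
{\rm(a)} Let $j,j'$ be transversal, $M=\max\{N_j,N_{j'}\}$ and $\supp\hat f\subset J_{j'}$. Then
\[
\|\widetilde P_j\I[H\,S(t)f]\|_{X_j}\lesssim M^{-\frac32}\|f\|_{L^2}\|H\|_{L^2_{t,x}}.
\]
{\rm(b)} If $j\ne0$, then $\|\widetilde P_j\I[F]\|_{X_j}\lesssim N_j^{-3/2}\|F\|_{L^1_xL^2_t}$.
\end{proposition}
\begin{proof}
Fix a small $c=c(l)>0$. In case (a), let $\omega(\eta)=\eta^4$ and $\ell=\min\{N_j,N_{j'}\}$. Let $\phi$ be a cutoff, smooth on the scale $N_{j'}$, which equals $1$ on $J_{j'}$ and is supported within $cN_{j'}$ of $J_{j'}$. In case (b), factor $F=f(x)H(t,x)$ with $\|f\|_{L^2}\|H\|_{L^2}=\|F\|_{L^1_xL^2_t}$, and let $\omega=0$, $\phi=1$, $\ell=M=N_j$.

By density, assume $H\in C_c^\infty((0,T)\times\R)$. We ignore factors of $2\pi$. Put
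\[
e_\eta:=e^{i(x\eta+t\omega(\eta))},\qquad z_\eta:=\phi(\eta)\widetilde P_j\I[e_\eta H].
\]
The function to be estimated is $\int\hat f(\eta)z_\eta\,d\eta$. By the Cauchy--Schwarz inequality, it suffices to prove
\begin{equation}\label{goal}
\int\|Vz_\eta\|_{L^2}^2\,d\eta\lesssim M^{-3}\|H\|_{L^2}^2\qquad\text{whenever }[V]_j\le1.
\end{equation}
With $\Omega(p,\eta):=(p+\eta)^4-\omega(\eta)$ and $a(p,\eta):=\psi_j(p+\eta)\phi(\eta)$, we have
\begin{equation}\label{mult}
z_\eta=e_\eta\iint e^{i(t\tau+xp)}\,\mathfrak m\,\hat H(\tau,p)\,d\tau dp,\qquad\mathfrak m=\frac{a(p,\eta)}{i(\tau-\Omega(p,\eta)-i0)}.
\end{equation}
Let $E_p$ be the set of $\eta$ with $p+\eta\in J_j$ and, in case (a), $\operatorname{dist}(\eta,J_{j'})\le2cN_{j'}$. It is an interval of length $O(\ell)$ which contains the $c\ell$-neighborhood of $\supp a(p,\cdot)$. On $E_p$,
\begin{equation}\label{Om}
\pm\pa_\eta\Omega\sim M^3,\qquad|\pa_\eta^2\Omega|\lesssim M^3/\ell,\qquad|\pa_\eta a|\lesssim1/\ell,
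\end{equation}
with a sign independent of $p$.

\emph{The main part.} The functions
\[
y_\eta:=e_\eta\int e^{i(t\Omega(p,\eta)+xp)}a(p,\eta)\hat H(\Omega(p,\eta),p)\,dp
\]
are free solutions with frequencies in $J_j$. The substitution $\tau=\Omega(p,\eta)$ gives
\[
\int\|Vy_\eta\|_{L^2}^2d\eta\le\int\|y_\eta(0)\|_{L^2}^2d\eta\lesssim M^{-3}\|H\|_{L^2}^2.
\]
Choose a smooth even $\chi$, supported in $[-c,c]$ and equal to $1$ on $[-c/2,c/2]$. With the sign from \eqref{Om}, set
\[
z'_\eta:=e_\eta\int\frac{\chi((\eta'-\eta)/\ell)}{i(\pm(\eta'-\eta)-i0)}\,\overline{e_{\eta'}}\,y_{\eta'}\,d\eta'.
\]
This convolution is a combination of the identity and a smoothly truncated Hilbert transform. It is bounded on $L^2_\eta$ uniformly in $\ell$. Hence $\int|z'_\eta|^2d\eta\lesssim\int|y_\eta|^2d\eta$ at each point $(t,x)$, and $z'_\eta$ satisfies \eqref{goal}.

\emph{The remainder.} Substituting $\tau=\Omega(p,\eta')$, we see that $z'_\eta$ has the form \eqref{mult} with multiplier
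\[
\mathfrak m'=\frac{a(p,\eta_*)}{|\pa_\eta\Omega(p,\eta_*)|}\,\frac{\chi((\eta_*-\eta)/\ell)}{i(\pm(\eta_*-\eta)-i0)}.
\]
Here $\eta_*\in E_p$ solves $\Omega(p,\eta_*)=\tau$, and $\mathfrak m'=0$ if there is no solution. Both multipliers vanish for $\eta\notin E_p$, and both have the Dirac part $\pi a\,\delta(\tau-\Omega)$. Put $\mu:=M^3\ell$. We claim that
\begin{equation}\label{diff}
|\mathfrak m-\mathfrak m'|\lesssim\mathbf 1_{E_p}(\eta)\,(\mu+|\tau-\Omega(p,\eta)|)^{-1}.
\end{equation}
Let $\eta\in E_p$. If $|\eta-\eta_*|\le c\ell/2$, then $|\tau-\Omega|\lesssim\mu$, and by \eqref{Om},
\[
|\mathfrak m-\mathfrak m'|=\frac1{|\eta_*-\eta|}\left|\frac{a(p,\eta)(\eta_*-\eta)}{\Omega(p,\eta_*)-\Omega(p,\eta)}-\frac{a(p,\eta_*)}{\pa_\eta\Omega(p,\eta_*)}\right|\lesssim\frac1\mu.
\]
Otherwise $|\tau-\Omega|\gtrsim\mu$ where $\mathfrak m\ne0$, and $|\tau-\Omega|\sim\mu$ where $\mathfrak m'\ne0$. Then each multiplier satisfies \eqref{diff} separately.

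Write $z_\eta-z'_\eta=\int e^{it\vartheta}S(t)g_{\eta,\vartheta}\,d\vartheta$, where $\vartheta=\tau-\Omega$ and $\supp\hat g_{\eta,\vartheta}\subset J_j$. Then
\[
\|V(z_\eta-z'_\eta)\|_{L^2}^2\le\Big(\int\|g_{\eta,\vartheta}\|_{L^2}d\vartheta\Big)^2\lesssim\frac1\mu\int(\mu+|\vartheta|)^2\|g_{\eta,\vartheta}\|_{L^2}^2d\vartheta.
\]
By Plancherel's theorem and \eqref{diff}, the integral of the right side in $\eta$ is $\lesssim\mu^{-1}\ell\|H\|_{L^2}^2=M^{-3}\|H\|_{L^2}^2$. This proves \eqref{goal}.
\end{proof}

\begin{corollary}\label{dual}
For each $j$ there is a set $\mathcal T_j$ of functions in the range of $P_j$ such that
\[
\|P_j\I[F]\|_{X_j}=\sup_{z\in\mathcal T_j}\Big|\iint F\bar z\,dxdt\Big|.
\]
Every $z\in\mathcal T_j$ satisfies $\|z\|_{L^\infty_tL^2_x}+N_j^{-1/2}\|z\|_{L^\infty_{t,x}}\lesssim1$. If $j,j'$ are transversal, then also
\[
\|zv\|_{L^2_{t,x}}\lesssim\max\{N_j,N_{j'}\}^{-\frac32}\|v\|_{X_{j'}}.
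\]
\end{corollary}
\begin{proof}
Take the functions $z=\int_t^TS(t-t')P_j(\bar VH')(t')\,dt'$ with $V$ bounded, $[V]_j\le1$ and $\|H'\|_{L^2}\le1$. The linear bounds follow from \eqref{en}, duality and Bernstein's inequality. The dual form of Proposition \ref{ret}(a) is $[z]_{j'}\lesssim M^{-3/2}$, which gives the bilinear bound.
\end{proof}

\subsection{Linear equations with large coefficients}
For $j\ne0$ set
\[
\|F\|_{Y_j}:=\inf_{F=F_1+F_2}\big(N_j^{-\frac32}\|F_1\|_{L^1_xL^2_t}+\|F_2\|_{L^1_tL^2_x}\big).
\]
By \eqref{en} and Proposition \ref{ret}(b),
\begin{equation}\label{XY}
\|\widetilde P_j\I[F]\|_{X_j}\lesssim\|F\|_{Y_j}.
\end{equation}
Fix $\sigma\in\R$ and a large integer $n_0=n_0(\sigma)$. We use the notation
\[
|c|_0:=\sum_{r\le n_0}\|\pa_x^rc\|_{L^1_xL^\infty_t},\quad|c|_1:=\sum_{r\le n_0}\|\pa_x^rc\|_{L^1_tL^\infty_x},\quad\langle w\rangle_j:=\|P_jw\|_{X_j}+\|P_{-j}w\|_{X_{-j}}.
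\]

\begin{lemma}\label{low}
Let $0\le r\le3$. If $N_j\ge10$, then
\begin{align}
\|c\,\pa_x^rP_j\tilde w\|_{Y_j}&\lesssim N_j^{r-3}\|c\|_{L^1_xL^\infty_t}\langle w\rangle_j,\label{l1}\\
\|[P_j,c]\,\pa_x^r\tilde w\|_{Y_j}&\lesssim N_j^{-1-\sigma}(|c|_0+|c|_1)\|w\|_{X^\sigma}.\label{l2}
\end{align}
For $N_*\ge10$, the blocks with $N_j\le N_*$ contribute $O(N_*^3|c|_1\|w\|_{X^\sigma})$ to $\|\I[c\,\pa_x^r\tilde w]\|_{X^\sigma}$. Consequently $w\mapsto\I[c\,\pa_x^r\tilde w]$ is bounded on $X^\sigma$, and for $r\le2$ its norm is $O(N_*^{-1}|c|_0+N_*^3|c|_1)$.
\end{lemma}
\begin{proof}
Estimate \eqref{l1} follows from \eqref{f2}. For \eqref{l2}, write $w=\sum P_{j'}w$. If $N_j/4\le N_{j'}\le4N_j$, use \eqref{f2} and
\[
\|[P_j,c]v\|_{L^1_xL^2_t}\lesssim N_j^{-1}\|\pa_xc\|_{L^1_xL^\infty_t}\|v\|_{L^\infty_xL^2_t}.
\]
This holds because the kernel of $P_j$ has first absolute moment $O(N_j^{-1})$. For the other $j'$, only frequencies of $c$ of size $\gtrsim\max\{N_j,N_{j'}\}$ contribute. That part of $c$ is $O(\max\{N_j,N_{j'}\}^{-n_0}|c|_1)$ in $L^1_tL^\infty_x$, so these terms can be summed in $L^1_tL^2_x$.

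The bound for $N_j\le N_*$ follows from \eqref{en} and $\|c\,\pa_x^r\tilde w\|_{L^1_tH^{\sigma-3}}\lesssim|c|_1\|w\|_{L^\infty_tH^\sigma}$. The last assertion follows from \eqref{XY}.
\end{proof}

Increasing $n_0$ by three, we may also apply the lemma with $\pa_x^qc$, $q\le3$, on the left and $|c|_0,|c|_1$ on the right.

For $\lambda\ge1$ write
\[
D_\lambda e=(e_0,\dots,e_\gamma),\qquad e_r:=\lambda^{r-\gamma}\pa_x^re.
\]
Let $Z$ be the space $X^{\sigma+\gamma}$ with the norm $\sum_r\|e_r\|_{X^\sigma}$. Given smooth coefficients $a_r,b_r$, define the real linear operator
\[
\K e:=-i\I\Big[\sum_{r\le\gamma}(a_re_r+b_r\bar e_r)\Big].
\]
If $\gamma\le2$, put $a_3=b_3=0$.

\begin{proposition}\label{inv}
For every $B\ge1$ there is $\kappa=\kappa(B,\sigma)\in(0,1)$, independent of $\lambda$ and $T$, with the following property. Suppose that $a_3\in C^1(I;L^1)$, $\sum_r(|a_r|_0+|b_r|_0)\le B$ and
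\[
\sum_r(|a_r|_1+|b_r|_1)+\Big\|\int_{-\infty}^x\pa_ta_3\,dx'\Big\|_{L^1_tL^\infty_x}+\|\pa_tb_3\|_{L^1_tL^\infty_x}\le\kappa.
\]
Then $1-\K$ is invertible on $Z$, and
\[
\|(1-\K)^{-1}\|\le C_\sigma e^{A},\qquad A:=\|a_3\|_{L^1_xL^\infty_t}+\|b_3\|_{L^1_xL^\infty_t}.
\]
The constant $C_\sigma$ does not depend on $B$.
\end{proposition}
\begin{proof}
It suffices to show $\|e\|_Z\le C_\sigma e^A\|(1-\K)e\|_Z$. Indeed, this then holds for $\theta\K$ with $0\le\theta\le1$, and the method of continuity gives invertibility.

Let $\varepsilon_*:=N_*^{-1}+N_*^3\kappa$. It is as small as we wish if we choose first $N_*$ and then $\kappa$. Write $a=a_3$, $b=b_3$ and $\K_0w:=-i\I[a\pa_x^3w+b\pa_x^3\bar w]$. Expand $D_\lambda\K e$ by the Leibniz rule, using $\pa_xe_r=\lambda^{-1}e_{r+1}$ for $r<\gamma$. The only term of order three is $\K_0e_3$, which occurs in the last component when $\gamma=3$. By Lemma \ref{low}, the other terms are $O_B(\varepsilon_*\|e\|_Z)$. So it remains to prove
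\begin{equation}\label{K0}
\|\K_0w\|_{X^\sigma}\le Ce^A\|w-\K_0w\|_{X^\sigma}+C_B\varepsilon_*\|w\|_{X^\sigma}.
\end{equation}

Put $z=\K_0w$ and $g=w-z$. By Lemma \ref{low}, $\|z\|_{X^\sigma}\le C_B\|w\|_{X^\sigma}$, and the blocks with $N_j\le N_*$ are acceptable. Fix $j$ with $N_j>N_*$ and set
\[
\zeta:=P_jz,\qquad\zeta^*:=P_j\bar z=\overline{P_{-j}z},\qquad\mathcal E_j:=\kappa\langle z\rangle_j+N_j^{-1-\sigma}\|w\|_{X^\sigma}.
\]
By \eqref{l1} and \eqref{l2},
\begin{equation}\label{zeta}
L\zeta=a\pa_x^3\zeta+b\pa_x^3\zeta^*+F_j,\qquad\|F_j\|_{Y_j}\le CA\langle g\rangle_j+C_B\mathcal E_j.
\end{equation}
Moreover,
\[
L\zeta^*=2\pa_x^4\zeta^*-\overline{LP_{-j}z},\qquad\|LP_{-j}z\|_{Y_j}\le C_BN_j^{-\sigma}\|w\|_{X^\sigma}.
\]
Define
\[
E:=\exp\Big(-\frac14\int_{-\infty}^xa\,dx'\Big),\qquad y:=E\Big(\zeta-\frac12b\,\pa_x^{-1}\zeta^*\Big).
\]
Then $|E|^{\pm1}\le e^{A/4}$. The third order terms in $Ly$ cancel, and
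\[
Ly=EF_j+iE_t\zeta-\tfrac i2(Eb)_t\,\pa_x^{-1}\zeta^*+\tfrac12Eb\,\pa_x^{-1}\overline{LP_{-j}z}+R_j.
\]
Here $R_j$ is a sum of derivatives of $\zeta,\zeta^*$ of order at most two, with coefficients that are $O_B(1)$ in $L^1_xL^\infty_t$. Estimate the second and third terms in $L^1_tL^2_x$, and $R_j$ as in \eqref{l1}. This gives
\[
\|Ly\|_{Y_j}\le CAe^{A/4}\langle g\rangle_j+C_B\mathcal E_j.
\]
Since $y(0)=0$, \eqref{XY} and \eqref{f2} give the same bound for $N_j^{3/2}\|\widetilde P_jy\|_{L^\infty_xL^2_t}$. The difference
\[
\widetilde P_jy-E\zeta=[\widetilde P_j,E]\zeta-\tfrac12\widetilde P_j(Eb\,\pa_x^{-1}\zeta^*)
\]
is $O_B(N_j^{-5/2}\langle z\rangle_j)$ in $L^\infty_xL^2_t$. Arguing in the same way for $-j$, we obtain
\[
N_j^{\frac32}\big(\|\zeta\|_{L^\infty_xL^2_t}+\|\zeta^*\|_{L^\infty_xL^2_t}\big)\le CAe^{A/2}\langle g\rangle_j+C_B\mathcal E_j.
\]
Inserting this in \eqref{zeta} and using \eqref{XY} yields
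\[
\|P_jz\|_{X_j}\le C(1+A)^2e^{A/2}\langle g\rangle_j+C_B\mathcal E_j.
\]
Multiplying by $N_j^\sigma$ and taking the $\ell^2$ norm proves \eqref{K0}.
\end{proof}

\section{Multilinear estimates for general nonlinearities}\label{mul}
\begin{theorem}[Multilinear estimate]\label{multi}
Let $T\le1$, $3\le k\le l$ and $0\le\alpha_1,\dots,\alpha_k\le\gamma$. Assume either
\begin{enumerate}
\item[{\rm(i)}] $s\ge s_0\ge\gamma+\sigma_k$, or
\item[{\rm(ii)}] $\alpha_1+\dots+\alpha_k\le\gamma$ and $s\ge s_0\ge\max\{\sigma_k,0\}$.
\end{enumerate}
Then, for functions with bounded frequency support,
\begin{equation}\label{me}
\Big\|\I\Big[\prod_{p=1}^k\pa_x^{\alpha_p}\tilde u_p\Big]\Big\|_{X^s}\lesssim\sum_{p=1}^k\|u_p\|_{X^s}\prod_{q\ne p}\|u_q\|_{X^{s_0}}.
\end{equation}
Hence this operator extends continuously to $(X^s)^k$.
\end{theorem}
\begin{proof}
By Corollary \ref{dual}, we have to estimate integrals
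\[
\mathcal J=\iint\bar z\,\tilde v_1\cdots\tilde v_k\,dxdt,
\]
where $z\in\mathcal T_{j_0}$, $v_p$ lies in the range of $P_{j_p}$, and $\|v_p\|_{X_{j_p}}\le1$. Arrange $N_{j_0},\dots,N_{j_k}$ as
\[
M=M_0\ge M_1\ge\dots\ge M_k.
\]
The finitely many terms with $M\le(10l)^{l+1}$ are bounded by \eqref{f1}, so assume that $M$ is larger. Let $n$ be the first index with $M_n\le M_{n-1}/(10l)$, and let $n=k+1$ if there is none. Call the first $n$ factors \emph{high} and the others \emph{low}. High factors have frequency $\sim M$, and each of them is transversal to each low factor.

\medskip\noindent\emph{Step 1. If $\mathcal J\ne0$ and $n$ is odd, then two high factors are transversal.}

Otherwise, before conjugation, the frequencies of all high factors have the same sign and have moduli in one interval $[\xi,\varrho^{11}\xi]$. Since $\varrho^{11}-1\le1/(8l)$ and $n$ is odd, any signed sum of these $n$ frequencies has modulus at least $\xi/2$. The low frequencies add up to at most $\xi/8$. Thus $\mathcal J=0$. In particular, we may assume $n\ge2$.

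\medskip\noindent\emph{Step 2. We have $|\mathcal J|\lesssim\Gamma_0$, where}
\begin{equation}\label{block}
\Gamma_0:=\begin{cases}M^{-3}\prod_{p\ge4}M_p^{1/2},&n\le3,\\
T^{1/2}M^{-1},&n=4,\ k=3,\\
M^{-5/2}\prod_{p\ge5}M_p^{1/2},&n\ge4,\ k\ge4.\end{cases}
\end{equation}

We use H\"older's inequality, Lemma \ref{transfer} and Corollary \ref{dual}. Factors not mentioned below are placed in $L^\infty_{t,x}$.
\begin{itemize}
\item If $n\le3$, the four largest factors form two transversal pairs, each containing a high factor. For $n=3$ this uses Step 1. Place both pairs in $L^2_{t,x}$.
\item If $n=4$ and $k=3$, place two factors in $L^4_tL^\infty_x$ and two in $L^\infty_tL^2_x$.
\item If $n\in\{4,5\}$ and $k\ge4$, the five largest factors consist of a transversal pair and three further high factors. For $n=5$ this uses Step 1. Place the pair in $L^2_{t,x}$, two of the others in $L^4_tL^\infty_x$, and the last in $L^\infty_tL^2_x$.
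\item If $n\ge6$, place four of the six largest factors in $L^4_tL^\infty_x$ and two in $L^\infty_tL^2_x$. Note that $M^{-2}\sim M^{-5/2}M_5^{1/2}$.
\end{itemize}
In every case we can choose the placement so that $z$ is not in $L^4_tL^\infty_x$.

\medskip\noindent\emph{Step 3. Summation.}

By symmetry, suppose that $u_1$ has the largest frequency among the $u_p$. Then $N_{j_1}\sim M$, because $n\ge2$. We must sum $\Gamma\,d_0(j_0)\cdots d_k(j_k)$, where the $d_p$ are unit vectors in $\ell^2(\Z)$ and
\[
\Gamma:=\Gamma_0\,N_{j_0}^sN_{j_1}^{s_0-s}\prod_{p=1}^kN_{j_p}^{\alpha_p-s_0}.
\]
Since $N_{j_0}\lesssim N_{j_1}$, it suffices to take $s=s_0$ equal to the smallest admissible value. Put $\sigma=\sigma_k$, and note that $\gamma+2\sigma\ge0$. In case (i), $\Gamma/\Gamma_0\le N_{j_0}^{\gamma+2\sigma}\prod_{p=0}^kM_p^{-\sigma}$. In case (ii), $\Gamma/\Gamma_0\le M^\gamma N_{j_0}^{2s_0}\prod_{p=0}^kM_p^{-s_0}$. In both cases,
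\[
\Gamma\lesssim\Gamma_0\,M^\gamma\prod_{p\ge2}M_p^{-\sigma}.
\]
The sum over $M_0\sim M_1$ is always handled by the Cauchy--Schwarz inequality.

We shall use the following observation. Let $q<k$. Suppose that $e_q+\dots+e_k=0$ and $e_r+\dots+e_k>0$ for $q<r\le k$. Then, for some $\eta>0$,
\begin{equation}\label{schur}
\prod_{p\ge q}M_p^{e_p}=\prod_{r>q}\Big(\frac{M_r}{M_{r-1}}\Big)^{e_r+\dots+e_k}\le\Big(\frac{M_k}{M_q}\Big)^\eta.
\end{equation}
This can be summed over $M_q\ge\dots\ge M_k$ against the corresponding $d_p$. Indeed, the intermediate frequencies cost a power of $1+\log(M_q/M_k)$, and Schur's test applies to $M_q$ and $M_k$.

\emph{Case 1: $k=3$.} If $n\le3$, then $\Gamma\lesssim M_2^{\gamma-3-\sigma}$. The exponent is negative, so we can sum over $M_2\ge M_3$. If $n=4$, all frequencies are comparable and $\Gamma\lesssim T^{1/2}M^{\gamma-1-2\sigma}=T^{1/2}$.

\emph{Case 2: $k\ge4$, $n\le3$.} With $\sigma'=\sigma_c(k)\le\sigma$,
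\[
\Gamma\lesssim M_2^{\gamma-3-\sigma'}M_3^{-\sigma'}\prod_{p\ge4}M_p^{\frac12-\sigma'}.
\]
The exponents add up to zero, because $(k-1)(\frac12-\sigma')=4-\gamma$. Also $\frac12-\sigma'>0$ and $3-\gamma+\sigma'>0$. So \eqref{schur} applies with $q=2$.

\emph{Case 3: $k\ge4$, $n\ge4$.} Now $M_0\sim M_3$ and
\[
\Gamma\lesssim M^{\gamma-\frac52-2\sigma}M_4^{-\sigma}\prod_{p\ge5}M_p^{\frac12-\sigma},\qquad\gamma-\tfrac52-2\sigma\le0.
\]
For $k=4$ the right side equals $(M_4/M)^{1/2}$, $(M_4/M)^{1/6}$ or $M_4^{-1/4}$, according as $\gamma=1,2$ or $3$. Each is summable over $M_4\le M$. For $k\ge5$ replace $M$ by $M_4$. Since $\sigma=\sigma_c(k)$, the exponents then add up to zero, and \eqref{schur} applies with $q=4$.
\end{proof}

\section{Proof of well-posedness}\label{pwp}
\begin{proof}[Proof of Theorems \ref{wp} and \ref{wp2}]
Let $s_0=s_*$ for Theorem \ref{wp} and $s_0=\max\{\sigma_*,0\}$ for Theorem \ref{wp2}. Let $s\ge s_0$. Constants may depend on $s$ and $G$.

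\medskip\noindent(Existence and analyticity): Let $u_0\in H^s$ and $R:=1+\|u_0\|_{H^{s_0}}$. The number $\varepsilon_0\in(0,1)$ will depend only on $R$. Choose $N$ and $\mu\in(0,1]$ such that
\begin{equation}\label{Nmu}
\|u_0-P_{\le N}u_0\|_{H^{s_0}}\le\varepsilon_0,\qquad\mu\|u_0\|_{H^s}\le\varepsilon_0.
\end{equation}
Equip $X^s$ with the norm $\tn{u}:=\|u\|_{X^{s_0}}+\mu\|u\|_{X^s}$. By \eqref{me}, the multilinear operators which make up $\I[G(u)]$ are bounded in this norm, uniformly in $\mu$ and $T\le1$.

Regard $\phi:=P_{\le N}u_0$ as a function independent of $t$, and write $u=\phi+w$. The equation becomes
\[
(1-\K)w=h+\mathcal Q(w),\qquad h:=S(t)u_0-\phi-i\I[G(\phi)].
\]
Here $\K$ is the operator of Proposition \ref{inv} with $\lambda=1$, $a_r=\pa_{z_r}G(\phi)$ and $b_r=\pa_{\bar z_r}G(\phi)$. The term $\mathcal Q(w)$ collects the Duhamel terms of degree at least two in $w$.

The coefficients are independent of $t$ and at least quadratic in $\phi$. Hence their norms $|\cdot|_0$ are at most $C(R,N)$, and their norms $|\cdot|_1$ are at most $C(R,N)T$. If $\gamma=3$, then $H^{\sigma_*}\subset L^2\cap L^{l-1}$, and therefore
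\[
A=\|a_3\|_{L^1}+\|b_3\|_{L^1}\le C(R),\qquad\text{independently of }N.
\]
(For Theorem \ref{wp2}, note that $a_3$ and $b_3$ contain no derivatives of $\phi$.) By \eqref{en}, $S(t)\phi-\phi$ and $\I[G(\phi)]$ are $O_{R,N}(T)$ in $X^s$. Apply Proposition \ref{inv} with $\sigma=s_0-\gamma$ and $\sigma=s-\gamma$. For $T\le T(R,N,\varepsilon_0)$ we obtain
\[
\tn{(1-\K)^{-1}g}\le C_R\tn g,\qquad\tn\phi\lesssim R,\qquad\tn h\le C\varepsilon_0,
\]
and, on the unit ball,
\[
\tn{\mathcal Q(w)-\mathcal Q(w')}\le C_R(\tn w+\tn{w'})\tn{w-w'}.
\]
The constant $C_R$ does not depend on $N$, $\mu$ or $\varepsilon_0$. So if $\varepsilon_0=\varepsilon_0(R)$ is small, the map $w\mapsto(1-\K)^{-1}(h+\mathcal Q(w))$ is a contraction on the ball of radius $4CC_R\varepsilon_0$. This remains true, with the same $\phi$, for data in a small neighborhood of $u_0$. The map is polynomial in $w$ and in the datum, so its fixed point is real analytic in the datum.

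\medskip\noindent(Uniqueness): Let $u\in X^s$ be any solution with datum $u_0$. The term $\I[G(u)]$ is the limit in $X^s$ of the functions $\I[G(P_{\le N'}u)]$. Each of these is $O_{N'}(\tau)$ in $X^s([0,\tau])$. Thus $\|u-S(t)u_0\|_{X^s([0,\tau])}\to0$ as $\tau\to0$. For small $\tau$, the function $u-\phi$ therefore lies in the contraction ball on $[0,\tau]$. Repeating this at the last time up to which two solutions agree proves uniqueness.

\medskip\noindent(Persistence of regularity): The time $T$ depends on $R$ and $N$, but not on $\mu$. If $u\in X^{s_0}(I)$ is a solution, then $u(I)$ is compact in $H^{s_0}$. So the same $R$ and $N$ work for all $u(t)$. If $u_0\in H^s$, finitely many applications of existence and uniqueness give $u\in X^s(I)$.

\medskip\noindent(Existence time): If $s>s_0$, then $N$ and $\mu$ in \eqref{Nmu} can be chosen in terms of $\|u_0\|_{H^s}$.

Finally let $m=3$, $\gamma\ge2$ and $s=s_0$. Then $\sigma_3>0$ and $\sigma_3>\sigma_k$ for $k\ge4$. Repeat the construction with a slightly smaller index $s_1$ in place of $s_0$. The bound for $A$ is unchanged. The proof of \eqref{me} is also unchanged, except for the terms with $k=3$ and $n=4$. By \eqref{block}, for $s'\in\{s_1,s\}$ these terms are bounded in $X^{s'}$ by $CT^{1/2}\|u_1\|_{X^{s'}}\|u_2\|_{X^s}\|u_3\|_{X^s}$. They are therefore uniformly bounded for the norm $\tn\cdot$ when $T\le\mu^4$. Again $T$ depends only on $\|u_0\|_{H^s}$.
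\end{proof}

\section{Proof of ill-posedness}\label{pip}
\subsection{Stability and superposition}
In this section $n_0$ is a fixed, sufficiently large integer.

\begin{lemma}[Stability]\label{stab}
For every $B\ge1$ there are $\eta_0,C>0$ with the following property. Let $\lambda\ge1$, $0<\epsilon\le1$ and $T\le B/\epsilon$. Let $G\in\G$ have coefficients bounded by $B$. Suppose that $W\in C^1(I;H^\infty)$ and that $\W:=D_\lambda W$ satisfies
\begin{gather}
\|\pa_t\W\|_{L^\infty_{t,x}}+\sum_{r\le n_0}\big(\|\pa_x^r\W\|_{L^\infty_{t,x}}+\epsilon^{\frac12}\|\pa_x^r\W\|_{L^2_xL^\infty_t}\big)\le B,\label{h1}\\
\Big\|\int_{-\infty}^x\pa_t\big[\pa_{z_3}G(\W)\big]dx'\Big\|_{L^\infty_{t,x}}\le B\qquad\text{if }\gamma=3.\label{h2}
\end{gather}
Let $U_0\in H^\infty$, and assume
\[
\eta_1:=\|D_\lambda(U_0-W(0))\|_{H^{10}}+\|D_\lambda(LW-\epsilon G(\W))\|_{L^1_tH^{10}}\le\eta_0.
\]
Then $LU=\epsilon G(D_\lambda U)$, $U(0)=U_0$, has a solution in $C(I;H^\infty)$, and
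\[
\|D_\lambda(U-W)\|_{L^\infty_tH^{10}}\le C\eta_1.
\]
\end{lemma}
\begin{proof}
The linear part of the equation for $e=U-W$ has coefficients $a_r=\epsilon\pa_{z_r}G(\W)$ and $b_r=\epsilon\pa_{\bar z_r}G(\W)$. They are at least quadratic in $\W$, so their norms $|\cdot|_0$ are $O_B(1)$. On a subinterval $I'$, the other norms in Proposition \ref{inv} are $O_B(\epsilon|I'|)$. Split $I$ into $O_B(1)$ subintervals on which that proposition applies with $\sigma=10$.

The components of the remaining nonlinear terms are bounded multiples of $\epsilon\I[\pa_x^r(\tilde f_1\cdots\tilde f_k)]$, where $r\le3$ and $k\ge3$. Each $f_p$ is a component of $\W$ or of $D_\lambda e$, and at least two are of the second kind. We claim that such a term is $O_B(1)$ in $X^{10}$ if the factors of the second kind have $X^{10}$ norm at most one.

By \eqref{f1} and \eqref{h1}, every factor satisfies
\begin{equation}\label{fac}
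\|P_jf_p\|_{L^\infty_{t,x}}+\epsilon^{\frac12}\|P_jf_p\|_{L^2_xL^\infty_t}\lesssim_BN_j^{-1}.
\end{equation}
Decompose into blocks. Let $j_0$ be the output block, and let $f_1$ have the largest input frequency. Then $N_{j_0}\lesssim N_{j_1}$.

Suppose that $f_1$ is of the second kind and $j_0,j_1\ne0$. Use Proposition \ref{ret}(b), with $f_1$ in $L^\infty_xL^2_t$ and $f_2,f_3$ in $L^2_xL^\infty_t$. After summing over $j_2,\dots,j_k$ by \eqref{fac}, the contribution is
\[
\lesssim_B(N_{j_0}/N_{j_1})^{23/2}\,N_{j_1}^{10}\|P_{j_1}f_1\|_{X_{j_1}}.
\]
Young's inequality sums this in $\ell^2$. In all other cases, either $N_{j_0}\lesssim1$ or $\|P_{j_1}f_1\|_{L^\infty}\lesssim_BN_{j_1}^{-20}$. We then use \eqref{en}, with a factor of the second kind in $L^\infty_tL^2_x$, and $\epsilon T\le B$. This proves the claim.

If $\eta_0$ is small, the contraction principle now gives $e$ with $\|e\|_Z\lesssim_B\eta_1$ on each subinterval in turn. The solution is smooth by persistence of regularity.
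\end{proof}

\begin{lemma}[Superposition]\label{sup}
Let $s\le4$. Suppose that for every $K>1$ there are $t_0\in(0,K^{-1})$ and a solution $u\in C([0,t_0];H^\infty)$ of \eqref{eq} with
\begin{equation}\label{ratio}
0<\|u(0)\|_{H^s}\le K^{-1},\qquad\|\pa_x^\gamma u(t_0)\|_{H^{s-\gamma}}\ge K\|u(0)\|_{H^s}.
\end{equation}
Then the conclusion of Theorem \ref{ip} holds.
\end{lemma}
\begin{proof}
Choose an integer $n$ with $K^{-1/2}\le\sqrt n\,\|u(0)\|_{H^s}\le2K^{-1/2}$. Put $W=\sum_{p=1}^nu(t,x-pR)$. With $\lambda=\epsilon=1$, hypothesis \eqref{h1} holds uniformly in $R$ by \eqref{max}. So does \eqref{h2}, since $\pa_{z_3}G$ is at least quadratic. As $R\to\infty$, products of different translates tend to zero in $C([0,t_0];H^{13})$. By Lemma \ref{stab}, the solution $U$ with datum $W(0)$ exists up to $t_0$ for large $R$, and $U(t_0)-W(t_0)\to0$ in $H^{10}$. The translates are asymptotically orthogonal. Hence, for large $R$,
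\[
\|U(0)\|_{H^s}\le3K^{-1/2},\qquad\|\pa_x^\gamma U(t_0)\|_{H^{s-\gamma}}\ge\tfrac12K^{1/2}.\qedhere
\]
\end{proof}

\subsection{The amplitude equations}
Let $G_k$ be the part of $G$ of degree $k$, and assume $(\mathrm N_k)$. We use frequencies $\xi_1,\dots,\xi_d>0$, phases $\theta_p:=\xi_px+\xi_p^4t$, and a background $\beta\in C_c^\infty(\R)$, in one of three configurations.
\begin{enumerate}
\item[(A)] $k=2h+1$, $d=1$, $\xi_1=1$ and $\beta=0$.
\item[(B)] $k=2h$, $d=k+1$, the $\xi_p$ are given by Lemma \ref{freq}, and $\beta=0$.
\item[(C)] $\gamma=3$, $k=4$, $d=1$, $\xi_1=1$, and $\beta\neq0$ is chosen below.
\end{enumerate}
In (A) we may assume $\im(i^\gamma c_{h+1,h})>0$. Indeed, this sign is reversed by $x\mapsto-x$ if $\gamma$ is odd, and by $u\mapsto\bar u(-t)$ if $\gamma=2$.

For a phase $\Theta=\n\cdot\theta$ with $\n\in\Z^d$, define the number $d_\Theta$ by $Le^{i\Theta}=d_\Theta e^{i\Theta}$. In all three configurations,
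\begin{equation}\label{res}
\pa_x\Theta=0\ \Longrightarrow\ \Theta=0,\qquad\quad d_\Theta=0\ \Longrightarrow\ \Theta\in\{0,\theta_1,\dots,\theta_d\}.
\end{equation}

Evaluate $G_k$ at
\[
z_r=\beta^{(r)}(-4\tau)\quad(r<\gamma),\qquad z_\gamma=\beta^{(\gamma)}(-4\tau)+\sum_pA_pe^{i\theta_p},
\]
and let $F_p^\infty(\tau,A)$ be the coefficient of $e^{i\theta_p}$. The amplitude equations are
\begin{equation}\label{ode}
i\pa_\tau A_p=(i\xi_p)^\gamma F^\infty_p(\tau,A),\qquad p=1,\dots,d.
\end{equation}

\begin{lemma}\label{grow}
In configuration {\rm(C)} one can choose $\beta$, arbitrarily small in $H^s$, so that the following holds; it always holds in {\rm(A)} and {\rm(B)}. For every $K>1$ there are $\tau_0>0$ and a smooth solution $A^\infty(\tau,y)$ of \eqref{ode} on $[0,\tau_0]\times\R$, compactly supported in $y$, with
\[
\|A^\infty(\tau_0)\|_{L^2_y}\ge K\|A^\infty(0)\|_{L^2_y}>0.
\]
\end{lemma}
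\begin{proof}
We first find a solution $A^*(\tau)$ which blows up at some $\tau^*>0$.

(A) Here $\pa_\tau|A|^2=2\im(i^\gamma c_{h+1,h})|A|^{k+1}$, so every nonzero solution blows up.

(B) Use the sets $P,Q$ of Lemma \ref{freq}. By that lemma, the only monomial of degree $k$ with phase $\theta_p$ is the one obtained by solving $\sum_P\theta_q=\sum_Q\theta_q$ for $\theta_p$. Its coefficient is a positive multiple of $c_{h,h}$ if $p\in P$, and of $c_{h+1,h-1}$ if $p\in Q$. Put $B_p=A_p$ on $P$ and $B_p=\bar A_p$ on $Q$. Then
\[
\pa_\tau B_p=g_p\prod_{q\ne p}\bar B_q.
\]
Here $g_p$ is a positive multiple of $-i^{\gamma+1}c_{h,h}$ on $P$, and of the conjugate of $-i^{\gamma+1}c_{h+1,h-1}$ on $Q$. By $(\mathrm N_k)$ these two numbers are linearly independent over $\R$.

Consequently the angles $\vartheta$ with $r_p:=\re(g_pe^{i\vartheta})>0$ for all $p$ form a nonempty open arc. Along this arc, $\sum_p\im(g_pe^{i\vartheta})/r_p$ runs from $-\infty$ to $+\infty$. Fix $\vartheta$ where this sum vanishes. Substitute $B_p=(r_p\rho)^{1/2}e^{i\varphi_p}$ with $\sum_p\varphi_p=-\vartheta$. With $C_0=\prod_pr_p^{1/2}$, the system becomes
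\[
\rho'=2C_0\rho^{d/2},\qquad\varphi_p'=C_0\rho^{d/2-1}\im(g_pe^{i\vartheta})/r_p.
\]
These equations preserve $\sum_p\varphi_p$, and $\rho$ blows up because $d>2$.

(C) The equation is $\pa_\tau A=-\alpha(\tau)|A|^2A-\alpha_1(\tau)A$, where $\alpha$ is real linear in $\beta$ and $\alpha_1$ is cubic in $\beta$. Take $\beta(0)=\beta'(0)=\beta''(0)=0$ and $\beta'''(0)=b$. Then
\[
\re\alpha(0)=\re(3c_{3,1}b+2c_{2,2}\bar b)=\re\big((3c_{3,1}+2\bar c_{2,2})b\big).
\]
By $(\mathrm N_4)$, $3c_{3,1}+2\bar c_{2,2}\ne0$. So we can choose $b$ with $\re\alpha<0$ near $\tau=0$. This property survives multiplication of $\beta$ by any small positive number. The scalar equation for $|A|^2$ then blows up if $|A(0)|$ is large.

Now choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. Let $A^\infty$ have datum $\chi(y)A^*(0)$. It exists for $\tau<\tau^*$. In (A) and (B) this follows from homogeneity, since $A^\infty=\chi A^*(\chi^{k-1}\tau)$. In (C) it follows by comparison for $|A|^2$. Finally $\|A^\infty(\tau)\|_{L^2}\ge|A^*(\tau)|\to\infty$ as $\tau\uparrow\tau^*$.
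\end{proof}

\subsection{Proof of Theorem \ref{ip}}
Let $\sigma:=s-\gamma<\sigma_*$. We construct solutions satisfying \eqref{ratio}.

\medskip\noindent\emph{Step 1. Scaling.} For large $\lambda$ put $u(t,x)=\Lambda\lambda^{-\gamma}U(\lambda^4t,\lambda x)$. Then \eqref{eq} becomes
\begin{equation}\label{resc}
LU=\epsilon G^\Lambda(D_\lambda U),\qquad G^\Lambda(z):=\Lambda^{-k}G(\Lambda z),\qquad\epsilon:=\lambda^{\gamma-4}\Lambda^{k-1}.
\end{equation}
We prescribe $\epsilon$, which determines $\Lambda$, and an envelope scale $\delta$. A wave of amplitude one, frequency one and width $\delta^{-1}$ in $U$ corresponds to an $H^s$ norm of $u$ of size
\[
\mathcal N:=\Lambda\lambda^{\sigma-\frac12}\delta^{-\frac12}.
\]
By the definition of $\sigma_*$, at least one of the following cases occurs. Here $\eta\in(0,\frac14)$ is small depending on $\sigma$, and $\nu>0$ is independent of $\lambda$.
\begin{enumerate}
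\item[1.] $\sigma<\sigma_c(l)$. Take $k=l$, configuration (A) or (B), $\epsilon=\lambda^{-\eta}$ and $\delta=\nu\epsilon$. Then $\Lambda\to\infty$ and $\mathcal N\le\nu^{-1/2}\lambda^{\sigma-\sigma_c(l)+\eta/2}\to0$.
\item[2.] $m=3$ and $\sigma<\sigma_3$. Take $k=3$, configuration (A), $\epsilon=\lambda^{-4+3\eta}$ and $\delta=\lambda^{-2+\eta}$. Then $\Lambda\to0$ and $\mathcal N=\lambda^{\sigma-\sigma_3+\eta}\to0$.
\item[3.] $\gamma=3$, $m=l=4$ and $\frac16\le\sigma<\frac14$. Take $k=4$, configuration (C), $\epsilon=\lambda^{-1}$ and $\delta=\nu\lambda^{2\sigma-1}$. Then $\Lambda=1$, $\mathcal N=\nu^{-1/2}$ and $\epsilon/\delta\to0$.
\end{enumerate}
In all cases $G^\Lambda\to G_k$ as $\lambda\to\infty$, and
\begin{equation}\label{par}
\epsilon\lesssim\delta,\qquad\delta^2/\epsilon\to0,\qquad\lambda^{-\gamma}\delta^{-\frac12}\to0,\qquad\lambda^{-4}\epsilon^{-1}\to0.
\end{equation}
Fix $K$, and take $\beta,\tau_0,A^\infty$ from Lemma \ref{grow}. In case 3, choose $\nu$ so that $\mathcal N\|A^\infty(0)\|_{L^2}=\|\beta\|_{H^s}$. In case 1, $\nu$ is chosen in the next step. In Steps 2 and 3, constants may depend on these choices, but not on $\lambda$.

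\medskip\noindent\emph{Step 2. The approximate solution.} Work on $0\le t\le\tau_0/\epsilon$ with the slow variables $\tau=\epsilon t$ and $y=\delta(x+4t)$. For amplitudes $A_p(\tau,y)$ define the vectors $\mathbf b$ and $\W^0$ by
\[
\mathbf b_r:=\beta^{(r)}(\epsilon x),\qquad\W^0_r:=\mathbf b_r+\sum_p(i\lambda\xi_p)^{r-\gamma}A_pe^{i\theta_p},\qquad0\le r\le\gamma.
\]
Expand over distinct phases:
\[
G^\Lambda(\W^0)=G^\Lambda(\mathbf b)+\sum_\Theta F_\Theta e^{i\Theta}.
\]
The sum is finite, and each $F_\Theta$ is a polynomial in $A,\bar A$ without constant term. Let $A$ solve
\begin{equation}\label{env}
i\pa_\tau A_p+\omega_p(-i\pa_y)A_p=(i\xi_p)^\gamma F_{\theta_p},\qquad A(0)=A^\infty(0),
\end{equation}
where
\[
\omega_p(\zeta):=\epsilon^{-1}\big((\xi_p+\delta\zeta)^4-\xi_p^4-4\delta\zeta\big).
\]
This is a semilinear system whose linear group is unitary on every $H^n$.

The coefficients of $\omega_p$ are $O(\delta^2/\epsilon)$ in (A) and (C), and $O(\nu)$ in (B). In case 3 we have $\epsilon x=(\epsilon/\delta)y-4\tau$. So in all cases the coefficients of $F_{\theta_p}$ have bounded derivatives in $(\tau,y)$. They converge locally, with all derivatives, to those of $F_p^\infty$. Thus the compactly supported function $A^\infty$ solves \eqref{env} up to an arbitrarily small error in any fixed $H^n$, provided that $\nu$ is small in case 1 and then $\lambda$ is large. By Gronwall's inequality, $A$ exists on $[0,\tau_0]$, is smooth, and is close to $A^\infty$ in $H^n$. In particular,
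\begin{equation}\label{AK}
\|A(\tau_0)\|_{L^2}\ge\tfrac12K\|A(0)\|_{L^2}.
\end{equation}

Call $a(\tau,y)$ a \emph{profile} if its derivatives in $(\tau,y)$, up to a sufficiently high fixed order, are bounded in $L^\infty_\tau L^2_y$ uniformly in $\lambda$. Taking $n$ large, we see that the $A_p$ and $F_\Theta$ are profiles. Let $\mathcal O$ denote any sum of profiles multiplied by exponentials $e^{i\Theta}$ from a fixed finite set. Then $\|\mathcal O\|_{L^\infty_tH^{13}_x}\lesssim\delta^{-1/2}$.

Using \eqref{res}, define
\[
W:=\lambda^3\beta(x/\lambda)+\sum_p(i\xi_p)^{-\gamma}A_pe^{i\theta_p}+\epsilon\sum_{\Theta\ne0,\theta_1,\dots,\theta_d}d_\Theta^{-1}F_\Theta e^{i\Theta}.
\]
The first term is present only in case 3. A derivative in $t$ or $x$ of a profile gains a factor $O(\delta)$. Hence
\[
\W:=D_\lambda W=\W^0+\delta\mathcal O,\qquad L(F_\Theta e^{i\Theta})=d_\Theta F_\Theta e^{i\Theta}+\delta\mathcal O.
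\]
Equation \eqref{env} says exactly that $L(A_pe^{i\theta_p})=\epsilon(i\xi_p)^\gamma F_{\theta_p}e^{i\theta_p}$. Therefore
\[
LW-\epsilon G^\Lambda(\W)=\epsilon\delta\mathcal O-\epsilon F_0+\epsilon g(x/\lambda),
\]
where $g=\beta''''-G(\beta)\in C_c^\infty$ in case 3, and $g=0$ otherwise. Since $F_0$ does not oscillate, \eqref{par} gives
\begin{equation}\label{resid}
\|D_\lambda(LW-\epsilon G^\Lambda(\W))\|_{L^1_tH^{10}}\lesssim\delta^{\frac12}+(\lambda^{-1}+\delta)^\gamma\delta^{-\frac12}+\lambda^{-\frac52}\to0.
\end{equation}

\medskip\noindent\emph{Step 3. The hypotheses of Lemma \ref{stab}.} By \eqref{max}, a profile $a$ satisfies
\[
\|a\|_{L^2_xL^\infty_t}^2\lesssim\delta^{-1}+\delta\cdot\epsilon^{-1}\delta^{-1}\lesssim\epsilon^{-1}.
\]
The vector $\mathbf b$ and its derivatives satisfy the same bound. This proves \eqref{h1}.

For \eqref{h2}, write $\pa_{z_3}G^\Lambda(\W)$ as a sum of terms $ce^{i\Theta}$. Each $c$ is a bounded multiple of a product of at least two factors. Up to conjugation, each factor is a profile or a component of $\mathbf b$, so it has $L^2_x$ norm $O(\epsilon^{-1/2})$.

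If $\Theta\ne0$, then $\pa_x\Theta\ne0$ by \eqref{res}. Write $\pa_t(ce^{i\Theta})=c_1e^{i\Theta}$ and integrate by parts twice in $x$. The boundary terms are bounded, and $\|\pa_x^2c_1\|_{L^1_x}\lesssim\delta^2/\epsilon\lesssim1$.

If $\Theta=0$, then $c$ contains either no profile or at least two, because every profile in $\W$ carries a nonzero phase. In the first case $\pa_tc=0$. In the second, $\|\pa_tc\|_{L^1_x}\lesssim\delta\cdot\delta^{-1}$. This proves \eqref{h2}.

\medskip\noindent\emph{Step 4. Conclusion.} Let $\Pi$ be a Fourier multiplier with symbol in $C_c^\infty(0,\infty)$, equal to $1$ near $\xi_1,\dots,\xi_d$. Put
\[
U_0:=\lambda^3\beta(x/\lambda)+\Pi\sum_p(i\xi_p)^{-\gamma}A_p(0,\delta x)e^{i\xi_px}.
\]
Then $\|U_0-W(0)\|_{H^{13}}\lesssim\delta^{1/2}$. By \eqref{resid} and Lemma \ref{stab}, for large $\lambda$ equation \eqref{resc} has a smooth solution $U$ with datum $U_0$ on $[0,\tau_0/\epsilon]$. Moreover $\|\pa_x^\gamma(U-W)\|_{L^\infty_tL^2_x}\to0$. Since the $\xi_p$ are distinct,
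\[
\|\Pi\pa_x^\gamma U(\tau_0/\epsilon)\|_{L^2}=\delta^{-\frac12}\big(\|A(\tau_0)\|_{L^2}+o(1)\big).
\]
Return to $u$, and put $t_0=\tau_0\epsilon^{-1}\lambda^{-4}$, which tends to zero. For large $\lambda$, \eqref{AK} gives
\[
0<\|u(0)\|_{H^s}\le C_1\mathcal N\|A(0)\|_{L^2},\qquad\|\pa_x^\gamma u(t_0)\|_{H^{s-\gamma}}\ge C_1^{-1}K\mathcal N\|A(0)\|_{L^2}.
\]
The constant $C_1$ depends only on $s$, $\Pi$ and the $\xi_p$, and not on $K$ or $\beta$. The quantity $\mathcal N\|A(0)\|_{L^2}$ tends to zero in cases 1 and 2. In case 3 it equals $\|\beta\|_{H^s}$, which is as small as we wish. Since $K$ is arbitrary, Lemma \ref{sup} completes the proof. \qed

\appendix
\section{Construction of the resonant frequencies}\label{app}
Let $h\ge2$ and $d=2h+1$. Split $\{1,\dots,d\}$ into sets $P$ and $Q$ with $|P|=h+1$ and $|Q|=h$. Let $\varsigma\in\Z^d$ equal $1$ on $P$ and $-1$ on $Q$. Write $\xi^4=(\xi_1^4,\dots,\xi_d^4)$, and let $\mathbf e_p$ be the standard basis vectors.

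\begin{lemma}\label{freq}
There is $\xi\in(0,\infty)^d$ with $\varsigma\cdot\xi=\varsigma\cdot\xi^4=0$ such that, for all $\n\in\Z^d$,
\[
\n\cdot\xi=0\ \Longrightarrow\ \n\in\Z\varsigma,\qquad(\n\cdot\xi)^4=\n\cdot\xi^4\ \Longrightarrow\ \n\in\{0,\mathbf e_1,\dots,\mathbf e_d\}+\Z\varsigma.
\]
In particular, the $\xi_p$ are distinct.
\end{lemma}
\begin{proof}
Consider the quartic form $\varsigma\cdot\xi^4$ on the hyperplane $\{\varsigma\cdot\xi=0\}\subset\C^d$, and let $\mathcal V$ be its zero set. The gradient of the form vanishes only where all $\xi_p^3$ are equal, hence on at most finitely many lines. If the form factored, its gradient would vanish on the common zeros of the two factors. That set has dimension at least $d-3\ge2$. So $\mathcal V$ is irreducible.

Set $\xi_q=1/h$ on $Q$. On the open simplex $\{\xi_p>0,\ \sum_P\xi_p=1\}$, the sum $\sum_P\xi_p^4$ takes all values in $[(h+1)^{-3},1)$, including $h^{-3}$. This gives a point of $\mathcal V$ with positive coordinates. They are not all equal, so the point is regular. Near it, the real points of $\mathcal V$ form a connected analytic manifold $\mathcal M\subset(0,\infty)^d$ of dimension $d-2$, which is Zariski dense in $\mathcal V$. A polynomial that does not vanish identically on $\mathcal V$ therefore vanishes only on a null subset of $\mathcal M$. There are countably many $\n$. So it suffices to prove the two implications under the assumption that the relevant identity holds on all of $\mathcal V$.

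The variety $\mathcal V$ contains $\mathbf e_p+\mathbf e_q$ for $p\in P$, $q\in Q$. It also contains the sum of two such vectors with disjoint supports. If $\n\cdot\xi=0$ on $\mathcal V$, then $n_p+n_q=0$ for all such $p,q$, and so $\n\in\Z\varsigma$.

If $(\n\cdot\xi)^4=\n\cdot\xi^4$ on $\mathcal V$, then $\n\cdot\xi\in\{0,1\}$ at all of these test vectors. Since $n_p+n_q\in\{0,1\}$ for all $p\in P$ and $q\in Q$, the vector $\n$ is constant on $P$ or on $Q$. After adding a multiple of $\varsigma$, it vanishes on one of these sets and takes values in $\{0,1\}$ on the other. Two entries equal to $1$ would give $\n\cdot\xi=2$ at a test vector, because $|P|,|Q|\ge2$. Hence $\n\in\{0,\mathbf e_1,\dots,\mathbf e_d\}$.
\end{proof}

\end{document}
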